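\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bj}{\mathbf j}
\newcommand{\Quot}{\mathbf{Quot}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

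\begin{document}
\title{Equations \`a la Pl\"ucker for Quot schemes in all sufficiently ample embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Evain and Roggero proved that the Hilbert scheme of $\PP^n$ is cut out by linear and quadratic equations in its Pl\"ucker embedding of any degree above the Gotzmann number. We prove the same statement for the Quot schemes of any coherent sheaf on any projective scheme, and for the embedding attached to any sufficiently ample line bundle. The equations are explicit and give the correct scheme structure in every characteristic. The main ingredient is a substitute for Green's hyperplane restriction theorem that is uniform over the ample cone.

For split bundles on $\PP^n$ we obtain a sharp bound. Quadrics suffice in all degrees above the largest regularity of a kernel, and in every degree $d$ above those of the generators the $d$-regular locus is defined by cubics. For general sheaves we show that no bound on the degree in terms of regularity alone guarantees that quadrics suffice.

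\section{Introduction}

Grothendieck \cite{Gro} constructed Hilbert and Quot schemes inside Grassmannians, and Grassmannians are intersections of quadrics. We show that every Quot scheme inherits this property, whichever sufficiently ample line bundle is used in the construction.

Most of the earlier work concerns the Hilbert scheme of $\PP^n$ with Hilbert polynomial $p$, embedded by the forms of a degree $d$ at least equal to the Gotzmann number $r$ \cite{Got}. Bayer's equations have degree $n+1$, and Haiman and Sturmfels \cite{HS} proved that they give the scheme structure. Brachat, Lella, Mourrain and Roggero \cite{BLMR} reached degree $\deg p+2$, and Ballico, Bertone and Roggero \cite{BBR} extended this bound to the loci of bounded regularity. For constant $p$, quadrics were found by Alonso, Brachat and Mourrain \cite{ABM}. Finally, Evain and Roggero \cite[Theorem B]{ER} proved that linear and quadratic equations suffice for every $p$ when $d\geq r+1$.

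For Quot schemes on $\PP^n$ there are determinantal descriptions \cite{Del,Skj,Sta} and equations computed from marked bases \cite{ABRS}. For arbitrary sufficiently ample line bundles, the results we know concern points. A projective scheme, which is its own Hilbert scheme of one point, is then defined by quadrics (see \cite{SS}). Agostini and Park \cite{AP} proved projective normality for Hilbert schemes of points on smooth curves and surfaces.

We work over an algebraically closed field $k$. Let $X$ be a projective scheme and $\cF$ a coherent sheaf on it. For a coherent sheaf $\cG$ put $\chi_\cG(L)=\chi(\cG\otimes L)$. Given a function $p$ on $\Pic X$, let
\[Q=\Quot^p(\cF)\]
parametrise the quotients $\cG=\cF/\cK$ with $\chi_\cG=p$. We always assume $Q\neq\emptyset$. On $\PP^n$ the function $p$ is the Hilbert polynomial, and on a smooth toric variety it is the multigraded one. When $L$ is positive enough, sending $\cG$ to $H^0(\cK\otimes L)$ gives a morphism
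\[j_L\colon Q\longrightarrow \Gr^{p(L)}_V\subset\PP\bigl(\wedge^{p(L)}V\bigr),\qquad V=H^0(\cF\otimes L),\]
to the Grassmannian of subspaces of codimension $p(L)$. A list $\ul v$ of $p(L)$ vectors of $V$ defines a linear form $P(\ul v)=v_1\wedge\dots\wedge v_{p(L)}$ on the Pl\"ucker space.

Here is the notation for the equations. Fix very ample line bundles $H_1,\dots,H_h$ whose classes span $N^1(X)_{\mathbb Q}$, and put $\OO(1)=H_1\otimes\dots\otimes H_h$. For a function $q$ on $\Pic X$ and $\bj\in\mathbb N^h$, write
\[q(t)=q(\OO(t)),\qquad \Delta_iq(L)=q(L)-q(L\otimes H_i^{-1}),\qquad \Delta^\bj=\Delta_1^{j_1}\cdots\Delta_h^{j_h}.\]
A \emph{slice of type $\bj$} is a list $\Lambda=(\ell_1,\dots,\ell_{|\bj|})$ of sections $\ell_u\in H^0(H_{i_u})$ in which $H_i$ occurs $j_i$ times. It may be empty. To $\Lambda$ and an integer $t$ we attach
\[I_\Lambda=\sum_u\ell_u\,H^0(\cF\otimes L\otimes H_{i_u}^{-1})\subset V,\qquad \rho=p(L)-\Delta^\bj p(L),\qquad \tau=\Delta^\bj p(t),\]
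and the equations
\begin{gather}
P(y_0,\dots,y_\rho,\ul v)=0,\tag{E1}\label{E1}\\
P(\ul y,sz_0,\dots,sz_\tau,\ul v)=0,\tag{E2}\label{E2}\\
\sum_{i=0}^\tau(-1)^iP(\ul y,sz_0,\dots,\widehat{sz_i},\dots,sz_\tau,\ul v)\,P(\ul y',s'z_i,\ul v')=0.\tag{E3}\label{E3}
\end{gather}
In these formulas $y_i\in I_\Lambda$, $z_i\in H^0(\cF(t))$ and $s,s'\in H^0(L(-t))$. The lists $\ul y,\ul y'$ consist of $\rho$ elements of $I_\Lambda$, and the lists $\ul v,\ul v'$ of elements of $V$ fill the remaining places. A symbol $P$ with too many prescribed entries is zero.

\begin{theoremA}
There are integers $a$ and $T$, depending only on $X$, $\cF$, $p$ and the $H_i$, with the following property. For every line bundle $L$ such that $L(-T)$ is $0$-regular, $j_L$ is a closed embedding, and its image is defined as a scheme by
\begin{enumerate}[1)]
\item the Pl\"ucker relations,
\item the linear equations \eqref{E1} and \eqref{E2},
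\item the quadratic equations \eqref{E3},
\end{enumerate}
taken for all slices of length at most $\dim X$ and for $t\in\{a-1,a\}$.

In particular, there is a line bundle $L_0$ such that $Q$ is a scheme-theoretic intersection of quadrics in the embedding given by $L_0\otimes L'$, for every nef $L'$.
\end{theoremA}

On projective space we can say from which degree on this happens. Let $S=k[x_0,\dots,x_n]$ with $n\geq1$, let $F$ be a finitely generated graded free $S$-module with generators of degree at most $d_0$, and take $\cF=\widetilde F$. For $d>d_0$, let $Q^{[d]}\subset Q$ be the open subscheme where $\cK$ is $d$-regular. Let $r$ be the least integer $>d_0$ with $Q^{[r]}=Q$. For $F=S$, $d_0=0$ and $p\neq0$ this is the Gotzmann number.

\begin{theoremB}
Let $L=\OO(d)$ with $d>d_0$.
\begin{enumerate}[1)]
\item If $d\geq r+1$, then $Q$ is defined by the Pl\"ucker relations and by \eqref{E2}, \eqref{E3} for the empty slice and $t=d-1$.
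\item If $d=r$, then $Q$ is defined by equations of degree at most $3$.
\item For every $d$, the scheme $Q^{[d]}$ is closed in the complement of a linear subspace of the Pl\"ucker space, and is defined there by equations of degree at most $3$.
\end{enumerate}
\end{theoremB}

For $F=S$, part 1) is the theorem of Evain and Roggero, with \eqref{E3} in place of their $2\times2$ minors. Part 3) treats the smallest embedding of the loci of bounded regularity, which \cite[Theorem 8.3]{ER} leaves out, and replaces the bound $\deg p+2$ of \cite{BBR} by $3$. By \cite[Example 8.1]{ER}, neither the range in 1) nor the degree in 2) can be improved in general.

One would like a common form of the two theorems, saying that quadrics suffice on any $X$ once the degree exceeds the regularities of $\cF$ and of all the kernels. This is false, and remains false with any function of these regularities as the bound.

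\begin{theoremC}
Assume $\operatorname{char}k=0$, let $d\geq1$ and put $b=3d^2+3d+1$. There is a line bundle $\cF$ on a smooth plane curve such that $\cF$ is $0$-regular and the kernels of all its quotients of length $b$ are $1$-regular, but $\Quot^b(\cF)$, embedded by $\OO(d)$, is not an intersection of quadrics, even as a set.
\end{theoremC}

Theorems A and B are scheme-theoretic; we make no claim about saturated homogeneous ideals. We do not compute $T$, but Remark \ref{rk:effective} gives an explicit bound for quotients of finite length.

\subsection*{Overview of the proof of Theorem A}
We borrow from \cite{ER} the idea of descending from a subspace $W\subset V$ to a colon space $(W:s)$, whose Pl\"ucker coordinates are linear in those of $W$. The linear equations bound the codimension of $(W:s)$ from above. If this bound is attained, the quadrics say that $(W:s)$ does not depend on a general $s$, and persistence produces a point of $Q$. On $\PP^n$ the bound is attained because of Green's restriction theorem \cite{Green}.

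This last step fails for a general $L$. Take the lines of one ruling of $\PP^1\times\PP^1$, with $p(\OO(u,v))=u+1$. If $u+1=m(v+1)$, then $m$ lines of the other ruling define a point of the same Grassmannian, and their hyperplane section has length $m$ instead of $1$. Absorbing $\OO(u-v,0)$ into $\cF$ does not help when $u$ is much larger than $v$, because the Gotzmann number becomes $u-v+1$.

We replace Green's theorem by a statement about the subspaces $W$ that satisfy the linear equations (Theorem \ref{th:restriction}). Let $\cB$ be the cokernel of $W\otimes L^{-1}\to\cF$, and let $e$ be the degree of the polynomial $\chi_\cB-p$. If $e>0$ and $W$ had excess codimension on a slice of length $e$, this excess would accumulate to an excess of order $a^e$ for $(W:s)$, which \eqref{E2} forbids. So there is no excess, and then the quadrics force $e=0$.

Sections \ref{sec:gen} and \ref{sec:pl} are preliminary. Theorem B is proved in Sections \ref{sec:Pn} and \ref{sec:B}, Theorem A in Sections \ref{sec:restr} and \ref{sec:A}, and Theorem C in Section \ref{sec:ex}.

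\section{Generalities and embeddings of the Quot scheme}\label{sec:gen}

The letter $A$ always denotes a noetherian local $k$-algebra with residue field $k$. We use the following standard facts about a coherent sheaf on $X_A$ that is flat over $A$. If its closed fibre has no higher cohomology, then neither does the sheaf, and its $H^0$ is free and commutes with base change. A section of a line bundle that is a nonzerodivisor on the closed fibre is a nonzerodivisor on the sheaf, with flat cokernel. This applies to a general section of a globally generated line bundle.

The group $N^1(X)$ is free of finite rank, and $\chi_\cG$ is a polynomial function on it of degree at most $\dim X$ \cite{Kle}. Thus $Q$ is open and closed in the usual Quot scheme with Hilbert polynomial $p(t)$. The quotients of $\cF$ with given Hilbert polynomial form a bounded family, and so do the kernels of all morphisms between members of two bounded families \cite{Gro}.

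Regularity refers to $\OO(1)$ unless stated otherwise. We say that a statement holds \emph{for $L\gg0$} if, for some $T$, it holds whenever $L(-T)$ is $0$-regular. Fujita's vanishing theorem \cite{Fuj} gives $t_0$ such that $\OO(t)\otimes L'$ has no higher cohomology for $t\geq t_0$ and $L'$ nef. So a statement that holds for $L\gg0$ holds for all $\OO(t)\otimes L'$ with $t$ large and $L'$ nef. This gives the last assertion of Theorem A. In particular, such a statement holds for $\OO(\bt)=\bigotimes H_i^{t_i}$ when all $t_i$ are large. We identify an integer $t$ with the vector $(t,\dots,t)$, and write $\varepsilon_i$ for the unit vectors.

\begin{lemma}\label{lem:pos}
Let $\mathfrak K$ be a bounded family of coherent sheaves. For $L\gg0$ and every $\cK\in\mathfrak K$:
\begin{enumerate}[(i)]
\item $\cK\otimes L$ is $0$-regular with respect to $\OO(1)$ and to each $H_i$;
\item if a subspace $U\subset H^0(\cK)$ generates the subsheaf $\cK'$, then $U\cdot H^0(L)=H^0(\cK'\otimes L)$.
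\end{enumerate}
\end{lemma}

\begin{proof}
By boundedness there are integers $b_u$, independent of $\cK$, such that $\cK$ has a left resolution whose $u$-th term is a sum of copies of $\OO(-b_u)$. If $L(-b_u)$ has no higher cohomology for $u\leq\dim X$, then neither has $\cK\otimes L$. Applying this to finitely many twists of $\mathfrak K$ gives (i). Applying it to the kernels of the maps $U\otimes\OO\to\cK$ gives (ii).
\end{proof}

By (i), a statement valid for $L\gg0$ can be applied to any fixed twist of $L$ after increasing $T$. Also, for $L\gg0$ the morphism $j_L$ is defined. It is a monomorphism, since in any family $\cK\otimes L$ is generated by its sections. We identify its image by the following criterion.

\begin{lemma}\label{lem:local}
Let $Q\to Y$ be a monomorphism of $k$-schemes of finite type. If every $A$-point of $Y$ lifts to $Q$, for every $A$, then $Q\simeq Y$.
\end{lemma}

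\begin{proof}
For a closed point $y$, the lift over $\Spec\OO_{Y,y}$ extends to a neighbourhood of $y$. A monomorphism with a section is an isomorphism.
\end{proof}

\section{Pl\"ucker coordinates}\label{sec:pl}

An $A$-point of the Grassmannian is a submodule $W\subset V\otimes A$ whose quotient $N$ is free of rank $p(L)$. The value of $P(\ul v)$ at this point is the determinant of $\ul v$ in a basis of $N$. For a slice $\Lambda$ put
\[W_\Lambda=W+I_\Lambda\otimes A,\qquad \overline N=(V\otimes A)/W_\Lambda.\]
For a section $s$, we write $(W:s)$ for the inverse image of $W$ under multiplication by $s$.

\begin{lemma}\label{lem:linalg}
Fix $\Lambda$, $t$ and $s$, with $\rho,\tau\geq0$. The following are equivalent.
\begin{enumerate}[(a)]
\item The equations \eqref{E1}--\eqref{E3} with these data hold at $W$. Moreover, over the residue field, $I_\Lambda\to N$ has rank at least $\rho$ and $s\colon H^0(\cF(t))\to\overline N$ has rank at least $\tau$.
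\item The module $\overline N$ is free of rank $p(L)-\rho$, the image of $s\colon H^0(\cF(t))\otimes A\to\overline N$ is a free direct summand of rank $\tau$, and $s'(W_\Lambda:s)\subset W_\Lambda$ for all $s'\in H^0(L(-t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of a matrix over $A$ is a free direct summand of rank $\rho$ if and only if all its $(\rho+1)$-minors vanish and some $\rho$-minor is a unit. So \eqref{E1} and the first rank condition amount to the first assertion of (b). Assume these hold. Then $P(\ul y,-)$ is a multiple of the determinant $\overline P$ of $\overline N$, and a unit multiple for suitable $\ul y$. In the same way, \eqref{E2} and the second rank condition amount to the second assertion of (b).

Assume this too, and consider the vectors
\[z=\sum_i(-1)^i\,\overline P(sz_0,\dots,\widehat{sz_i},\dots,sz_\tau,\ul v)\,z_i .\]
They lie in $(W_\Lambda:s)$, because $sz\in\overline N$ is a contraction of $sz_0\wedge\dots\wedge sz_\tau=0$. They generate $(W_\Lambda:s)$: fix $z_1,\dots,z_\tau,\ul v$ so that the coefficient of $z_0$ is a unit, and let $z_0$ vary. Finally, \eqref{E3} says that $\overline P(s'z,\ul v')=0$ for all $\ul v'$, that is, $s'z=0$ in $\overline N$.
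\end{proof}

\begin{remark}\label{rk:general}
Write the elements of $I_\Lambda$ as $\sum\ell_uw_u$. Our equations then depend polynomially on $\Lambda$ and $s$. Vanishing at a given $A$-point is a $k$-linear condition on a form. So if the equations hold at an $A$-point for general $\Lambda$ and $s$, they hold there for all $\Lambda$ and $s$.
\end{remark}

\section{Restriction and persistence on projective space}\label{sec:Pn}

In this section and the next we use the setting of Theorem B, with $\Delta p(t)=p(t)-p(t-1)$. The results of this section are forms of classical theorems, adapted to our needs. Given $W\subset F_d\otimes A$ and a basis $\ell_0,\dots,\ell_n$ of $S_1$, we now write
\[N=(F\otimes A)/SW,\qquad N^i=N/(\ell_0,\dots,\ell_{i-1})N\]
for the corresponding graded modules. Since $\Delta^{n+1}p=0$, we have
\begin{equation}\label{eq:sum}
p(d+1)=\sum_{i=0}^n\Delta^ip(d).
\end{equation}

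\begin{lemma}\label{lem:regular}
Let $d>d_0$, and let $W$ come from an $A$-point of $Q^{[d]}$. Then $N_{d+1}$ is free of rank $p(d+1)$. For a general basis of $S_1$, each $N^i_d$ is free of rank $\Delta^ip(d)$.
\end{lemma}

\begin{proof}
Let $\cG=\cF_A/\cK$ be the quotient. Regularity and Nakayama's lemma give $S_1W=H^0(\cK(d+1))$, hence the first claim.

The sheaves $\cG^i=\cG/(\ell_0,\dots,\ell_{i-1})\cG$ are flat, with $(d-1)$-regular closed fibres, and $F_{d-1}\otimes A$ surjects onto $H^0(\cG(d-1))$. So for $t\geq d-1$ the module $H^0(\cG^i(t))$ is a free quotient of $F_t\otimes A$ of rank $\Delta^ip(t)$. Moreover $H^0(\cG^{i+1}(d))=H^0(\cG^i(d))/\ell_iH^0(\cG^i(d-1))$. By induction $N^i_d=H^0(\cG^i(d))$.
\end{proof}

\begin{proposition}\label{prop:green}
Let $d\geq r$, and let $W\subset F_d$ have codimension at most $p(d)$. For a general basis of $S_1$ we have $\dim N^i_d\leq\Delta^ip(d)$ for all $i$.
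\end{proposition}

\begin{proof}
We may assume $\codim W=p(d)$. List the basis of $F$ by nondecreasing degree, and order the monomials of $F$ first by position and then lexicographically. We use two known results.
\begin{itemize}
\item Among the subspaces of $F_d$ of a given dimension, the lexicographic segment has the largest codimension after restriction to a general hyperplane \cite{Gre}.
\item Every graded submodule of $F$ has the Hilbert function of a lexicographic submodule \cite{Hul,Par}.
\end{itemize}
Up to a change of coordinates, the general restriction of a lexicographic segment is its restriction to $x_n=0$, which is again such a segment. Since segments are nested, the first result can be iterated. It therefore suffices to treat the case where $W$ is the lexicographic segment.

Apply the second result to $\bigoplus_tH^0(\cK(t))$ for some point of $Q$. It gives a submodule $K'$ with $K'_d=W$ whose sheaf defines a point of $Q=Q^{[d]}$. By comparing codimensions, $W=H^0(\widetilde{K'}(d))$. Now apply Lemma \ref{lem:regular}.
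\end{proof}

\begin{corollary}\label{cor:small}
Let $\cK$ be a $0$-regular sheaf on $\PP^n$, and let $t\geq b\geq1$.
\begin{enumerate}[(i)]
\item $H^0(\cK(t))$ surjects onto every quotient of $\cK(t)$ of length at most $b$.
\item Let $U\subset H^0(\cK(t))$ have codimension at most $b$. Then $U+\ell H^0(\cK(t-1))=H^0(\cK(t))$ for general $\ell\in S_1$, and $U$ generates a subsheaf of colength at most $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
The module $F=H^0(\cK)\otimes S$ surjects onto $\bigoplus_{u\geq0}H^0(\cK(u))$, so we may assume $\cK=\widetilde F\neq0$. In a nonzero quotient of length at most $b$, the image of $F_0$ is nonzero, and the dimension of the image of $F_u$ increases strictly until it equals the length. So $F_u$ surjects for $u\geq b-1$. This proves (i), and shows that $r\leq b$ for the constant polynomial $b$.

Proposition \ref{prop:green} now gives the first part of (ii). It follows that $\ell\colon(F/SU)_u\to(F/SU)_{u+1}$ is onto for $u\geq t$, which gives the second part.
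\end{proof}

The next lemma is a version over $A$ of Cartan's test, or of the Bayer--Stillman criterion \cite{BS}.

\begin{lemma}\label{lem:cartan}
Let $d>d_0$ and $W\subset F_d\otimes A$. Suppose that, for some basis of $S_1$, each $N^i_d$ is generated by $\Delta^ip(d)$ elements. Suppose also that $N_{d+1}$ has a free quotient of rank $p(d+1)$. Then $N_t$ is free of rank $p(t)$ for all $t\geq d$, and $\widetilde N$ is an $A$-point of $Q^{[d]}$ whose image in degree $t$ is $(SW)_t$.
\end{lemma}

\begin{proof}
Choose maps $\pi_i\colon A^{\Delta^ip(d)}\to N_d$ that surject onto $N^i_d$. By induction on $j$, the map $\bigoplus_{i\leq j}\ell_i\pi_i$ has image $(\ell_0,\dots,\ell_j)N_d$. For $j=n$ this image is $N_{d+1}$. By \eqref{eq:sum} and the second hypothesis, the map is then bijective. Hence $\ell_i\pi_i$ is injective as a map to $N^i_{d+1}$. So $N^i_d$ is free of rank $\Delta^ip(d)$, and $\ell_i$ is injective on it.

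Let $Z^i$ be the kernel of $\ell_i$ on $N^i$, and let $\mathsf H_u^i=H_u(\ell_i,\dots,\ell_n;N^i)$ be the Koszul homology. We prove by descending induction on $i$ that
\[Z^i_t=0\quad\text{and}\quad(\mathsf H^i_u)_{t+u}=0\qquad(t\geq d,\ u\geq0).\]
For $i=n+1$ only the second assertion is needed, and it holds because $N^{n+1}$ lives in degrees at most $d_0$. For $i\leq n$ there is an exact sequence
\[\mathsf H^{i+1}_{u+1}\to H_{u-1}(\ell_{i+1},\dots,\ell_n;Z^i(-1))\to\mathsf H^i_u\to\mathsf H^{i+1}_u.\]
The relations of $N^i$ over $A[\ell_i,\dots,\ell_n]$ have degree $d$, so $\mathsf H^i_1$ is concentrated in degree $d$. Taking $u=1$ in degree $t+1$, we find $Z^i_t=S_1Z^i_{t-1}$ for $t>d$. As $Z^i_d=0$, the first assertion follows. The sequence then gives the second.

For $t\geq d$ we thus have exact sequences
\[0\to N^i_t\to N^i_{t+1}\to N^{i+1}_{t+1}\to0.\]
They show that $N^i_t$ is free of rank $\Delta^ip(t)$. So $\widetilde N$ is flat, with Hilbert polynomial $p$. The hypotheses also hold over the residue field. There the Koszul vanishing says that $N$ is $(d-1)$-regular, so $SW$ is $d$-regular. Finally, $(SW)_t\subset H^0(\widetilde{SW}(t))$ is an equality, since both submodules have free quotients of rank $p(t)$.
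\end{proof}

\begin{corollary}\label{cor:persist}
Let $d\geq r$. Let $U\subset F_d\otimes A$ and $U'\subset F_{d+1}\otimes A$ have free quotients of ranks $p(d)$ and $p(d+1)$, and assume $S_1U\subset U'$. Then $U$ generates the kernel of an $A$-point of $Q$, whose images in degrees $d$ and $d+1$ are $U$ and $U'$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:green} and Nakayama's lemma, Lemma \ref{lem:cartan} applies to $U$. Then $S_1U=U'$ by comparing ranks.
\end{proof}

\section{The proof of Theorem B}\label{sec:B}

\subsection*{The quadrics}
Let $d\geq r+1$, and let $\cG$ be an $A$-point of $Q$. Multiplication by $s\in S_1$ factors as
\[F_{d-1}\otimes A\twoheadrightarrow H^0(\cG(d-1))\xrightarrow{\ s\ }H^0(\cG(d)).\]
For general $s$ the second map is injective over the residue field, hence split injective. So condition (b) of Lemma \ref{lem:linalg} holds, and by Remark \ref{rk:general} all the equations hold on $Q$.

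Conversely, let $W$ be an $A$-point of the Grassmannian that satisfies the equations. Over the residue field, Proposition \ref{prop:green} shows that a general $s\colon F_{d-1}\to N_d$ has rank at least $p(d)-\Delta p(d)=p(d-1)$. By Lemma \ref{lem:linalg}, $U=(W:s)$ has a free quotient of rank $p(d-1)$, and $S_1U\subset W$. Corollary \ref{cor:persist} and Lemma \ref{lem:local} prove part 1).

\subsection*{The cubics}
We construct multiplication maps by a reduction procedure, as in the theory of marked bases \cite{BLMR,ABRS}, and impose the commutation relations of the quiver of \cite{ER}. The triangular shape \eqref{eq:triang} below also appears in the theory of involutive tableaux \cite{Smi}. The additional observation is that every monomial produced by the reduction is a product of three minors.

Let $d>d_0$. We may assume $Q^{[d]}\neq\emptyset$. Put $\kappa_i=\Delta^ip(d)-\Delta^{i+1}p(d)$, which is nonnegative by Lemma \ref{lem:regular}. A \emph{frame} consists of a basis $\ell_0,\dots,\ell_n$ of $S_1$ and of elements $c_{i\alpha}\in F_{d-1}$, for $0\leq i\leq n$ and $1\leq\alpha\leq\kappa_i$. It gives a list $\ul c=(\ell_ic_{i\alpha})$ of $p(d)$ elements of $F_d$.

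Let $\Omega$ be the complement of the linear subspace on which $P(\ul c)=0$ for all frames. We impose \eqref{E1} for all slices $(\ell_0,\dots,\ell_j)$; here $\rho=\kappa_0+\dots+\kappa_j$. By Lemma \ref{lem:regular} and Remark \ref{rk:general}, $Q^{[d]}$ satisfies these equations and maps into $\Omega$.

Let $W$ be an $A$-point of the Grassmannian that satisfies \eqref{E1}, and take a frame for which $P(\ul c)$ is a unit. Let $\beta_{i\alpha}$ be the coordinates on $N_d$ in the basis $\ul c$. By Cramer's rule and \eqref{E1},
\begin{equation}\label{eq:triang}
\beta_{i\alpha}(\ell_jf)=0\qquad\text{for }i>j,\ f\in F_{d-1}.
\end{equation}
Let $\Gamma$ be the free $A$-module on symbols $[a,i,\alpha]$, where $0\leq a\leq i\leq n$ and $1\leq\alpha\leq\kappa_i$. By \eqref{eq:sum} it has rank $p(d+1)$. Define linear maps $\mu_a\colon N_d\to\Gamma$ by induction on $a$:
\begin{equation}\label{eq:mu}
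\mu_a(\ell_ic_{i\alpha})=
\begin{cases}[a,i,\alpha]&\text{if }i\geq a,\\ \mu_i(\ell_ac_{i\alpha})&\text{if }i<a.\end{cases}
\end{equation}

\begin{lemma}\label{lem:comm}
$W$ comes from an $A$-point of $Q^{[d]}$ if and only if
\begin{equation}\label{eq:comm}
\mu_a(\ell_bf)=\mu_b(\ell_af)\qquad\text{for all }a,b\text{ and all }f\in F_{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\pi\colon\Gamma\to N_{d+1}$ by $[a,i,\alpha]\mapsto\ell_a\ell_ic_{i\alpha}$. By induction, $\pi\mu_a$ is multiplication by $\ell_a$, so $\pi$ is onto. If $W$ comes from $Q^{[d]}$, then $\pi$ is bijective by Lemma \ref{lem:regular}, and \eqref{eq:comm} follows.

Conversely, assume \eqref{eq:comm}. Since $d>d_0$, the kernel of $(\ell_0,\dots,\ell_n)\colon F_d^{n+1}\to F_{d+1}$ is spanned by Koszul relations. So the $\mu_a$ induce a surjection $N_{d+1}\to\Gamma$. Also, $N^i_d$ is generated by the $\Delta^ip(d)$ elements $\ell_jc_{j\alpha}$ with $j\geq i$. Now apply Lemma \ref{lem:cartan}.
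\end{proof}

\begin{lemma}\label{lem:cubic}
After multiplication by $P(\ul c)^3$, each coordinate of $\mu_a(\ell_bf)$ is the value at $W$ of a cubic form. This form is independent of $W$ and depends polynomially on the frame and on $f$.
\end{lemma}

\begin{proof}
Expand $\ell_bf$ in the basis $\ul c$, omit the terms that vanish by \eqref{eq:triang}, apply \eqref{eq:mu}, and repeat. Each step either stops or replaces the pair $(a,b)$ by a pair $(i,a)$ with $i<a$. So each coordinate is a fixed sum of products
\[\prod_{u=1}^m\beta_{i_u\alpha_u}(\ell_{j_u}f_u),\qquad f_1=f,\quad f_{u+1}=c_{i_u\alpha_u},\]
in which
\[i_u\leq j_u,\qquad j_{u+2}=i_u,\qquad i_1>i_2>\dots>i_{m-1}.\]
If $v\geq u+3$, then $i_v\leq j_v=i_{v-2}<i_u$. Hence $i_v\neq i_u$, and $\beta_{i_u\alpha_u}(\ell_{j_v}f_v)=0$ by \eqref{eq:triang}.

Let $u$ and $v$ run through one residue class modulo $3$. The matrix $\bigl(\beta_{i_u\alpha_u}(\ell_{j_v}f_v)\bigr)$ is then triangular, so its determinant is the product of the factors in that class. This determinant equals $P(\ul c')/P(\ul c)$, where $\ul c'$ is obtained from $\ul c$ by replacing each of the distinct entries $\ell_{i_u}c_{i_u\alpha_u}$ by $\ell_{j_u}f_u$. The three classes give three such quotients.
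\end{proof}

Lemma \ref{lem:cubic} turns \eqref{eq:comm} into cubic equations, which we take for all frames. At an $A$-point of $Q^{[d]}$ they hold for a general frame, hence for all frames as in Remark \ref{rk:general}. Conversely, consider an $A$-point of $\Omega$ that satisfies the Pl\"ucker relations, \eqref{E1} and the cubics. It lifts to $Q^{[d]}$ by Lemma \ref{lem:comm}. With Lemma \ref{lem:local} this proves part 3).

Finally let $d=r$, and let $W$ be a $k$-point of the Grassmannian that satisfies \eqref{E1}. For a general basis of $S_1$, the image of $(\ell_0,\dots,\ell_j)F_{d-1}$ in $N_d$ has dimension exactly $\kappa_0+\dots+\kappa_j$, by \eqref{E1} and Proposition \ref{prop:green}. So $W\in\Omega$, and part 2) follows from part 3). \qed

\section{A restriction theorem for an arbitrary line bundle}\label{sec:restr}

We return to a general $X$. In this section the constants are chosen in the order $a_0$, $a$, $T$. Given $a$ and $\bt\leq a$, a \emph{multiplier of type $\bt$} is a section $\sigma$ of $L(-\bt)$ that is the product of a section of $L(-a)$ and, for each $i$, of $a-t_i$ sections of $H_i$. It is \emph{general} if the tuple of its factors is general.

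We begin with subspaces of bounded codimension. The passage from a functional of small rank to a quotient of finite length is familiar from the study of cactus varieties \cite{BB,BBF}.

\begin{lemma}\label{lem:points}
Let $\mathfrak K$ be a bounded family and $b\geq1$. There is $a_0$ such that the following holds for every $a\geq a_0$ and for $L\gg0$. Let $\cK\in\mathfrak K$, and let $W\subset H^0(\cK\otimes L)$ have codimension at most $b$. If $a_0\leq\bt\leq a$ and $\sigma$ is a general multiplier of type $\bt$, then $(W:\sigma)\subset H^0(\cK(\bt))$ has the same codimension as $W$.
\end{lemma}

\begin{proof}
Choose $a_1$ such that, for $\bt\geq a_1$, every $\cK(\bt)$ is $0$-regular with respect to $\OO(1)$ and to each $H_i$. Put $a_0=a_1+b^2$. By Corollary \ref{cor:small}(ii), applied in the embedding given by $H_i$, taking the colon by a general section of $H_i$ preserves any codimension $\leq b$ in degrees $\bt\geq a_0$. So it suffices to treat $\bt=a$.

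Let $\Phi$ be the space of functionals on $H^0(\cK\otimes L)$ that vanish on $W$. We must show that, for general $s\in H^0(L(-a))$, no nonzero $\varphi\in\Phi$ vanishes on $sH^0(\cK(a))$. By the rank of $\varphi$ we mean the rank of the pairing
\[H^0(L(-a))\times H^0(\cK(a))\to k,\qquad(s,z)\mapsto\varphi(sz).\]
A functional of rank at least $b$ excludes a linear space of sections $s$ of codimension at least $b$. Since $\dim\PP(\Phi)<b$, a general $s$ avoids all these spaces.

Now let $\varphi$ have rank less than $b$, and let $U\subset H^0(\cK(a))$ be the right kernel of its pairing. By Corollary \ref{cor:small}(ii), $U$ generates a subsheaf $\cK_\varphi(a)$ of colength at most $b$. By Lemma \ref{lem:pos}(ii), $\varphi$ vanishes on
\[U\cdot H^0(L(-a))=H^0(\cK_\varphi\otimes L).\]
Choose at most $b$ such functionals whose span contains all the others, and let $\cK'$ be the intersection of their subsheaves. Then $\cK'$ has colength at most $b^2$, and every $\varphi\in\Phi$ of rank less than $b$ vanishes on $H^0(\cK'\otimes L)$.

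A general $s$ has no zero on the support of $\cK/\cK'$. So Corollary \ref{cor:small}(i) gives
\[sH^0(\cK(a))+H^0(\cK'\otimes L)=H^0(\cK\otimes L).\]
Hence a functional of rank less than $b$ that vanishes on $sH^0(\cK(a))$ is zero.
\end{proof}

The \emph{base sheaf} of a subspace $W\subset V$ is the cokernel $\cB$ of $W\otimes L^{-1}\to\cF$.

\begin{lemma}\label{lem:excess}
Let $q$ be an integer-valued polynomial on $N^1(X)$. There is $a_0$ such that the following holds for every $a\geq a_0$ and for $L\gg0$. Let $W\subset V$ have base sheaf $\cB$. Assume that $\chi_\cB-q$ is constant and that $\codim W\geq q(L)+\eta$, where $\eta\in\{0,1\}$. Then
\[\codim(W:\sigma)\geq q(\OO(\bt))+\eta\]
for $a_0\leq\bt\leq a$ and a general multiplier $\sigma$ of type $\bt$.
\end{lemma}

\begin{proof}
Write $\cB=\cF/\cK$ and $\chi_\cB=q+c$. A general $\sigma$ is a nonzerodivisor on $\cB$, so
\begin{equation}\label{eq:incl}
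(W:\sigma)\subset(H^0(\cK\otimes L):\sigma)=H^0(\cK(\bt)).
\end{equation}
There is no a priori upper bound on $c$, so the sheaves $\cK$ need not be bounded. We control them by Mumford's argument \cite[Lecture 14]{Mum}.

Let $D_i\in|H_i|$ be general. Then $\cK|_{D_i}$ is the kernel of $\cF|_{D_i}\to\cB|_{D_i}$. These two sheaves are quotients of $\cF$ with Euler characteristics $\Delta_i\chi_\cF$ and $\Delta_iq$. So the $\cK|_{D_i}$ lie in a bounded family that is independent of $L$ and $W$. Choose $a_1$ such that $\cF(\bt)$ and all $\cK|_{D_i}(\bt)$ are $0$-regular with respect to $H_1$ for $\bt\geq a_1$. For such $\bt$, the sequences
\[0\to\cK(\bt)\to\cK(\bt+\varepsilon_i)\to\cK|_{D_i}(\bt+\varepsilon_i)\to0\]
and Serre vanishing show that $H^u(\cK(\bt))=0$ for $u\geq2$, and that $h^1(\cK(\bt))$ is nonincreasing in $\bt$.

Moreover, $h^1(\cK(\bt))$ decreases strictly in the direction $\varepsilon_1$ until it vanishes. Indeed, if it does not drop at some step, then restriction of sections to $D_1$ is onto at that step. By regularity it is onto at all later steps. So $h^1$ stays constant, and is therefore zero.

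For $\bt\geq a_1$ we now have
\begin{equation}\label{eq:codim}
\codim\bigl(H^0(\cK(\bt))\subset H^0(\cF(\bt))\bigr)=q(\OO(\bt))+c-h^1(\cK(\bt)).
\end{equation}
Put $c_0=|q(a_1)|$. Taking $\bt=a_1$ gives $h^1(\cK(a_1))\leq c_0+c$. Hence $c\geq-c_0$, and
\[h^1(\cK(\bt))\leq\max(0,c-1)\qquad\text{for }\bt\geq a_1+c_0+1.\]
We require $a_0\geq a_1+c_0+1$. If $c\geq1$, the lemma follows from \eqref{eq:incl} and \eqref{eq:codim}.

The sheaves $\cK$ with $-c_0\leq c\leq0$ form a bounded family. So for $L\gg0$ the subspace $H^0(\cK\otimes L)$ has codimension $q(L)+c$ in $V$. Thus $W$ is contained in a subspace $W'\subset H^0(\cK\otimes L)$ of codimension exactly $\eta-c\leq c_0+1$. After enlarging $a_0$, Lemma \ref{lem:points} shows that $(W':\sigma)$ has codimension $\eta-c$ in $H^0(\cK(\bt))$. By \eqref{eq:codim}, the latter has codimension $q(\OO(\bt))+c$ in $H^0(\cF(\bt))$. Adding the two codimensions finishes the proof.
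\end{proof}

\begin{theorem}\label{th:restriction}
The following holds for every sufficiently large $a$ and for $L\gg0$. Let $W$ be a $k$-point of $\Gr^{p(L)}_V$ that satisfies the linear equations of Theorem A, and let $\cB$ be its base sheaf. Suppose that $\chi_\cB-p$ has degree at most $e$, where $0\leq e\leq\dim X$. Let $|\bj|=e$ and $t\in\{a-1,a\}$. Then, for a general slice $\Lambda$ of type $\bj$ and a general $s\in H^0(L(-t))$,
\[\codim W_\Lambda=\Delta^\bj p(L),\qquad\codim(W_\Lambda:s)\geq\Delta^\bj p(t).\]
\end{theorem}

\begin{proof}
Choose $a_0$ so that Lemma \ref{lem:excess} applies to all $q=\Delta^\bj p$ with $|\bj|\leq\dim X$. Let $C$ be the largest of the numbers $|\Delta^\bj p(a_0)|$. Take $a=a_0+D$, where $D\geq1$ and
\begin{equation}\label{eq:D}
D^m/m!>Cm(hD)^{m-1}\qquad\text{for }1\leq m\leq\dim X.
\end{equation}
For $|\bj|\leq e$ and $a_0\leq\bt\leq a$, define
\[g_\bj(\bt)=\codim(W_\Lambda:\sigma)-\Delta^\bj p(\OO(\bt)),\]
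where $(\Lambda,\sigma)$ is a general pair of types $\bj$ and $\bt$. This is well defined, since the codimension is the difference of the ranks of two matrices that depend polynomially on $(\Lambda,\sigma)$. Clearly $g_\bj(a_0)\geq-C$. Equation \eqref{E2} for the empty slice gives
\begin{equation}\label{eq:g0}
g_0(a)\leq0.
\end{equation}

Let $|\bj|=e$. The base sheaf of $W_\Lambda$ is $\cB/(\ell_1,\dots,\ell_e)\cB$, because the sheaves $\cF\otimes L\otimes H_i^{-1}$ are globally generated. For general $\Lambda$ its Euler characteristic is $\Delta^\bj\chi_\cB$, which differs from $\Delta^\bj p$ by a constant. By \eqref{E1} we have $\codim W_\Lambda\geq\Delta^\bj p(L)$. Lemma \ref{lem:excess} therefore gives, for all $\bt$,
\begin{equation}\label{eq:top}
g_\bj(\bt)\geq0,\qquad\text{and}\qquad g_\bj(\bt)\geq1\ \text{ if }\codim W_\Lambda>\Delta^\bj p(L).
\end{equation}
By semicontinuity of rank, the first inequality proves the assertion about $(W_\Lambda:s)$. It remains to exclude the second case of \eqref{eq:top}. It cannot occur for $e=0$, so assume $e\geq1$.

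Let $U=(W_\Lambda:\sigma)$ for a slice of any type, and let $\ell\in H^0(H_i)$. Then
\[\codim U=\codim(U:\ell)+\codim\bigl(U+\ell H^0(\cF(\bt-\varepsilon_i))\bigr),\]
and the last subspace is contained in $(W_{(\Lambda,\ell)}:\sigma)$. Taking $\Lambda,\sigma,\ell$ general, we obtain
\begin{equation}\label{eq:rec}
g_\bj(\bt)\geq g_\bj(\bt-\varepsilon_i)+g_{\bj+\varepsilon_i}(\bt)\qquad(|\bj|<e,\ t_i>a_0).
\end{equation}
Choose a lattice path $a_0=\bt_0,\bt_1,\dots,\bt_{hD}=a$ whose steps $\delta_u=\bt_u-\bt_{u-1}$ are unit vectors. Each $\varepsilon_i$ occurs $D$ times. Summing \eqref{eq:rec} along the path gives
\[g_\bj(\bt_u)\geq-C+\sum_{v=1}^ug_{\bj+\delta_v}(\bt_v).\]
Iterating this $e$ times, we get
\[g_0(a)\geq-Ce(hD)^{e-1}+\sum_{hD\geq u_1\geq\dots\geq u_e\geq1}g_{\delta_{u_1}+\dots+\delta_{u_e}}(\bt_{u_e}).\]
All terms of the sum are nonnegative by \eqref{eq:top}. Each index $\bj$ with $|\bj|=e$ occurs $\prod_i\binom{D+j_i-1}{j_i}\geq D^e/e!$ times. If the second case of \eqref{eq:top} held for some $\bj$, then \eqref{eq:D} would give $g_0(a)>0$. This contradicts \eqref{eq:g0}.
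\end{proof}

\section{The proof of Theorem A}\label{sec:A}

We first show how to recover a quotient of $\cF$ from two colon spaces.

\begin{lemma}\label{lem:recover}
Let $q$ be such that $\Quot^q(\cF)\neq\emptyset$. The following holds for every sufficiently large $a$ and for $L\gg0$. Let $W\subset V\otimes A$ have a free quotient of rank $q(L)$, and let $\cB$ be the base sheaf of $W\otimes_Ak$. Assume that $\chi_\cB-q$ is constant. Assume also that, for $t=a-1$ and $t=a$, the submodule
\[U_t=\{z\in H^0(\cF(t))\otimes A\ :\ H^0(L(-t))\,z\subset W\}\]
has a free quotient of rank $q(t)$. Then $W$ comes from an $A$-point of $\Quot^q(\cF)$. In particular $\chi_\cB=q$.
\end{lemma}

\begin{proof}
Embed $X$ in some $\PP^n$ by $\OO(1)$, and write $\cF=\widetilde F/\cR$ with $F$ free. Take $a$ so large that $\cR$ is $(a-1)$-regular and that $a-1$ is at least the number $r$ attached to $F$ and $q(t)$.

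We have $S_1U_{a-1}\subset U_a$, so Corollary \ref{cor:persist} applies to the inverse images of $U_{a-1}$ and $U_a$ in $F\otimes A$. The first of these contains $H^0(\cR(a-1))\otimes A$, so the resulting kernel contains $\cR_A$. We obtain a flat quotient $\cG=\cF_A/\cK$ with Hilbert polynomial $q(t)$, such that $U_{a-1}$ generates $\cK(a-1)$. Its closed fibre $\cG_k$ lies in a fixed bounded family. For $L\gg0$, Lemma \ref{lem:pos} and Nakayama's lemma give
\begin{equation}\label{eq:KW}
H^0(\cK\otimes L)=U_{a-1}\cdot H^0(L(1-a))\subset W.
\end{equation}
It follows that $\cB$ is a quotient of $\cG_k$. Their Hilbert polynomials differ by a constant, so the kernel of $\cG_k\to\cB$ has finite length. Hence $\chi_{\cG_k}-q$ is constant on $\Pic X$. It vanishes at $\OO(t)$, so it is zero.

Both sides of the inclusion \eqref{eq:KW} therefore have free quotients of rank $q(L)$, and they are equal. Thus $W$ comes from $\cG$, and $\cB=\cG_k$.
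\end{proof}

\begin{proof}[Proof of Theorem A]
The finitely many schemes $\Quot^{\Delta^\bj p}(\cF)$ with $|\bj|\leq\dim X$ are nonempty, as one sees by slicing a point of $Q$. Choose $a$, and then $T$, so that Theorem \ref{th:restriction} holds and Lemma \ref{lem:recover} holds for all these schemes. By Lemma \ref{lem:pos} we may also assume that their quotients and kernels have no higher cohomology after twisting by any of
\[\OO(a-1),\quad\OO(a),\quad L,\quad L\otimes H_i^{-1}.\]
Let $Y$ be the subscheme of the Pl\"ucker space defined by the equations 1), 2), 3).

\medskip
\noindent\textbf{Claim 1.} \emph{The morphism $j_L$ factors through $Y$.}

Let $\cG$ be an $A$-point of $Q$, and let $\Lambda=(\ell_1,\dots,\ell_e)$ be general of type $\bj$. Each $\cG^u=\cG/(\ell_1,\dots,\ell_u)\cG$ is an $A$-point of one of the schemes above. So, for each of the listed twists, it has no higher cohomology, and its sections form a free quotient of the sections of $\cF_A$. By induction on $u$ we get $\overline N=H^0(\cG^e\otimes L)$, which is free of rank $\Delta^\bj p(L)$.

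Multiplication by any $s\in H^0(L(-t))$ factors as
\[H^0(\cF(t))\otimes A\twoheadrightarrow H^0(\cG^e(t))\xrightarrow{\ s\ }H^0(\cG^e\otimes L).\]
The middle term is free of rank $\tau$. For general $s$ the second map is injective over the residue field, hence split injective. So condition (b) of Lemma \ref{lem:linalg} holds, and Remark \ref{rk:general} proves the claim.

\medskip
\noindent\textbf{Claim 2.} \emph{If $W$ is a $k$-point of $Y$ with base sheaf $\cB$, then $\chi_\cB-p$ is constant.}

Suppose that $\chi_\cB-p$ has degree $e\geq1$. The $H_i$ span $N^1(X)_{\mathbb Q}$, so there is $\bj$ with $|\bj|=e$ such that $\Delta^\bj(\chi_\cB-p)$ is a nonzero constant. Let $\Lambda$ be general of type $\bj$. By Theorem \ref{th:restriction}, condition (a) of Lemma \ref{lem:linalg} holds for $t=a-1,a$ and general $s$.

By condition (b), the space $(W_\Lambda:s)$ has codimension $\Delta^\bj p(t)$ and coincides with the space $U_t$ attached to $W_\Lambda$. The base sheaf of $W_\Lambda$ has Euler characteristic $\Delta^\bj\chi_\cB$. So Lemma \ref{lem:recover} applies to $W_\Lambda$ with $q=\Delta^\bj p$. It gives $\Delta^\bj\chi_\cB=\Delta^\bj p$, a contradiction.

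\medskip
Now let $W$ be an $A$-point of $Y$. By Claim 2, Theorem \ref{th:restriction} applies to $W\otimes_Ak$ with $e=0$. So condition (a) of Lemma \ref{lem:linalg} holds over $A$ for the empty slice, for $t=a-1,a$ and for general $s$. By condition (b), the module $U_t=(W:s)$ has a free quotient of rank $p(t)$. By Lemma \ref{lem:recover}, $W$ lifts to $Q$. Lemma \ref{lem:local} now shows that $j_L\colon Q\to Y$ is an isomorphism.
\end{proof}

\section{Extensions of the theorems and an example}\label{sec:ex}

\begin{remark}\label{rk:effective}
Let $\cF=\widetilde F/\cR$ on $\PP^n$, with $d\geq r$ and $\cR(d)$ globally generated. Inside $\Quot^p(\widetilde F)$, the subscheme $\Quot^p(\cF)$ is defined by the linear equations $P(y,\ul v)=0$ with $y\in H^0(\cR(d))$. So the degree bounds of Theorem B 1) and 2) hold for $\cF$ as well.

For a constant polynomial $b\geq1$ and $F$ generated in degree $0$, we have $r\leq b$ whatever the rank of $F$. Moreover, a $0$-regular sheaf is a quotient of such an $\widetilde F$ with $\cR$ being $1$-regular. Hence, on any $X$, the scheme $\Quot^b(\cF)$ is cut out by quadrics as soon as $\cF\otimes L(-b-1)$ is $0$-regular.
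\end{remark}

\begin{remark}
The space of forms of a given degree that vanish on a closed subscheme commutes with field extension. So the degree bounds of Theorems A and B hold over any subfield of $k$ over which the embedded scheme is defined.
\end{remark}

In Remark \ref{rk:effective}, the number $r$ bounds the regularity on all of $\Quot^p(\widetilde F)$. We finish by showing that a bound on $\Quot^p(\cF)$ alone is not enough.

\begin{proof}[Proof of Theorem C]
Let $S=k[x_0,x_1,x_2]$ and $J=(x_0^{2d+1},x_1^{2d+1},x_2^{2d+1})$. Let $\varphi\colon S_{6d}\to k$ be the coefficient of $(x_0x_1x_2)^{2d}$. It induces a perfect pairing on $(S/J)_{3d}$, a space of dimension $\binom{3d+2}2-3\binom{d+1}2=b$.

Take a vector space $E$ of large dimension $f$ and a surjection $E\to S_{2d}$ with kernel $E'$. Extend it to an $S$-linear map $\theta\colon E\otimes S\to S$. Let
\[R\subset E\otimes S_1,\qquad W_0\subset E\otimes S_d\]
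be the inverse images of $J$ in these degrees. Then $W_0$ has codimension $b$ and contains $S_{d-1}R$.

The space $R$ generates $E\otimes\OO(1)$. Otherwise, for some point $z$, a nonzero functional $\lambda\otimes\mathrm{ev}_z$ would factor through $(S/J)_{2d+1}$. The induced functional on $S_{2d+1}$ would vanish on the ideal of $z$, so it would be a nonzero multiple of $\mathrm{ev}_z$. This is impossible, because $J$ has no zeros.

Choose general elements $w_1,\dots,w_f\in R$, and define $\cF$ by
\[0\to\OO(-1)^f\xrightarrow{(w_i)}E\otimes\OO\to\cF\to0.\]
By the Bertini theorem for degeneracy loci, $\cF$ is a line bundle on a smooth plane curve $X$. The resolution shows that $\cF$ is $0$-regular.

\medskip
\noindent\textbf{Claim 1.} \emph{For large $f$, the space $E=H^0(\cF)$ surjects onto every quotient of $\cF$ of length $b$. Equivalently, all the kernels are $1$-regular.}

Let $\gamma\colon E\otimes\OO\to\cG$ be a quotient of length $b$ with $\gamma(E)\neq H^0(\cG)$. Put $G'=\gamma(E')$ and $c=\dim G'$, and let $\ell\in S_1$ have no zero on the support of $\cG$. Since $R\supset E'\otimes S_1$, we have
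\[\gamma(R)\supset S_1G'\supset\ell G'.\]
Suppose these spaces are equal. Then $G'$ is stable under the $x_i/\ell$, and it contains $\gamma(R)/\ell$, which generates $\cG$. So $G'=H^0(\cG)$, a contradiction. Hence $\dim\gamma(R)\geq c+1$, and the tuples $(w_i)$ killed by $\gamma$ have codimension at least $f(c+1)$ in $R^f$.

On the other hand, the kernel $E''$ of $E'\to G'$ varies in a Grassmannian of dimension at most $fc$. The map $\gamma$ factors through $(E/E'')\otimes\OO$, and $\dim E/E''\leq\dim S_{2d}+b$. So the quotients $\gamma$ with given $c$ form a family of dimension at most $fc+\kappa$, where $\kappa$ does not depend on $f$. For $f>\kappa$, none of them kills a general tuple $(w_i)$. This proves the claim.

\medskip
Thus $\OO(d)$ embeds $\Quot^b(\cF)$. The space $W_0$ contains every $S_{d-1}w_i$, so it defines a point of the Grassmannian of $H^0(\cF(d))$. This point is not in $\Quot^b(\cF)$, because $W_0$ generates $\cF(d)$.

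\medskip
\noindent\textbf{Claim 2.} \emph{Every quadric that contains $\Quot^b(\cF)$ contains $W_0$.}

Define a functional $\psi$ on $\Sym^2E\otimes S_{2d}$ by $\psi(vv')=\varphi(\theta(v)\theta(v'))$. It vanishes on the multiples of the $w_i$. The complex
\[0\to\wedge^2k^f\otimes\OO(-2)\to k^f\otimes E\otimes\OO(-1)\to\Sym^2E\otimes\OO\to\cF^{\otimes2}\to0\]
is exact. Indeed, locally the matrix $(w_i)$ is equivalent to $\mathrm{diag}(g,1,\dots,1)$, and the complex is the degree two part of the Koszul complex of the regular sequence $gT_1,T_2,\dots,T_f$ in $\OO[T_1,\dots,T_f]$.

Line bundles on $\PP^2$ have no $H^1$. So the multiples of the $w_i$ span the kernel of $\Sym^2E\otimes S_{2d}\to H^0(X,\cF^{\otimes2}(2d))$. As $X$ is reduced, it follows that there are finitely many distinct points $z\in X$ and scalars $c_z$ such that
\[\psi(vv')=\sum_zc_z\,v(z)\,v'(z)\qquad\text{for }v,v'\in H^0(\cF(d)),\]
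where the fibres of $\cF(d)$ at these points have been trivialised.

For two lists $\ul v,\ul v'$ of length $b$, the Cauchy--Binet formula gives
\[\det\bigl(\psi(v_iv'_j)\bigr)=\sum_{|Z|=b}\Bigl(\prod_{z\in Z}c_z\Bigr)P_Z(\ul v)\,P_Z(\ul v').\]
Here $Z$ runs through the $b$-element subsets of these points, and $P_Z(\ul v)=\det(v_i(z))_{z\in Z}$ are the Pl\"ucker coordinates of the quotient $\cF|_Z$. The form $\psi$ induces a perfect pairing on $(E\otimes S_d)/W_0=(S/J)_{3d}$. So the left-hand side is a fixed nonzero multiple of the value of $P(\ul v)P(\ul v')$ at $W_0$.

The value of any quadratic form at $W_0$ is therefore a linear combination of its values at the points $\cF|_Z$ of $\Quot^b(\cF)$. This proves the claim and the theorem.
\end{proof}

\end{document}
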